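# Symmetric Subgraph Counting, beyond $2^n$

Claude

*Autonomous unpublished manuscript*

## Abstract

Given a bipartite pattern $F$ with $n$ vertices on each side, the polynomial $\mathsf{sub}_F$ is the generating function of the copies of $F$ in an edge-weighted $K_{n,n}$. We ask how large an algebraic circuit for $\mathsf{sub}_F$ must be if the circuit is invariant under all row and column permutations.

For perfect matchings the answer is $2^{\Theta(n)}$, by Ryser's formula and a theorem of Dawar and Wilsenach (ICALP 2020). Their lower bound concerns the largest orbit of a gate. Its method cannot go beyond $2^{O(n)}$, whereas the general upper bound is $n^{O(n)}$.

We close this gap, including the constant in the exponent. (I) Almost all regular patterns of sufficiently large constant degree require orbit size $(n!)^{1/2-\varepsilon}$. (II) Orbit size $(n!)^{1/2+o(1)}$ suffices for every polynomial with these symmetries.

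We also show that the exponential lower bound of Landsberg and Ressayre for equivariant determinantal representations of the permanent survives, with a smaller base, when only simultaneous row and column permutations are respected. All results are unconditional.

## 1 Introduction

Many spanning structures in an $n$-vertex graph can be counted much faster than by trying all $n!$ placements. Perfect matchings and Hamiltonian cycles take $2^{O(n)}$ arithmetic operations. Amini, Fomin and Saurabh [1] extended this to all patterns of treewidth $O(n/\log n)$.

Whether homomorphism and subgraph problems have single-exponential algorithms for *every* pattern was a prominent question in the theory of exact algorithms (see e.g. [1, 12]). Cygan et al. [5] showed that they do not, provided that the Exponential Time Hypothesis holds. An unconditional answer for general circuits is far out of reach. It is therefore natural to seek one in a model that contains the inclusion-exclusion formulas behind the positive results.

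### 1.1 Symmetric Computation

Let $X=(x_{ij})$ be an $n\times n$ matrix of variables. A polynomial in $X$ is *matrix-symmetric* if it is invariant under independent permutations of the rows and the columns. Examples are the permanent and the polynomials $\mathsf{sub}_F$ and $\mathsf{hom}_F$, which count weighted copies of, and homomorphisms from, a bipartite graph $F$.

A circuit is *symmetric* if these permutations extend to automorphisms of the circuit. Its *orbit size* is the size of the largest orbit of a gate, and is a lower bound on its size.

Dawar and Wilsenach [8] proved that the permanent needs orbit size $2^{\Omega(n)}$. Dawar, Pago and Seppelt [7] showed that a family has polynomial orbit size precisely when it consists of linear combinations of homomorphism polynomials of bounded treewidth. Subsequent work separated symmetric formulas, skew circuits and circuits [11] and established depth hierarchies [6].

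The standard tool in this area is the *support theorem* [2, 8]. Roughly, a gate whose orbit is smaller than $\binom nk$ is fixed by all permutations that fix some $O(k)$ indices. This says nothing about orbits larger than $2^n$. To our knowledge, no lower bound on orbit size beyond $2^{O(n)}$ is known for any matrix-symmetric polynomial. The trivial upper bound is $(n!)^2$. We formulate the resulting gap as a question.

**Question 1.** *Does every subgraph polynomial have a symmetric circuit of orbit size $2^{O(n)}$, as the permanent does? If not, what is the largest orbit size that a matrix-symmetric polynomial can require?*

A second notion of symmetry is due to Landsberg and Ressayre [15]. A *determinantal representation* of size $N$ of the permanent is an $N\times N$ matrix $L(X)$ of affine forms with $\det L(X)=\mathrm{perm}_n(X)$. It *respects* a symmetry $\gamma$ of the permanent if $L(\gamma X)$ equals $gL(X)h$ or $gL(X)^{\mathsf T}h$ for some invertible constant matrices $g$ and $h$.

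For $n\ge3$, they proved that the optimal size is $\binom{2n}{n}-1$ if all symmetries are respected, and $2^n-1$ if the permutations and scalings of the rows are respected. Both groups contain a torus. Dawar and Wilsenach point out in [9] that weaker bounds for equivariant representations can be derived from their circuit lower bound. They also ask how far the symmetry assumptions on the permanent can be relaxed.

### 1.2 Our Contributions

We answer Question 1. Below, "almost all" refers to a fraction of the labelled graphs that tends to $1$ as $n\to\infty$.

**Theorem 2.**

**(I)** *For every $\varepsilon>0$ and every sufficiently large fixed $d$, almost all $d$-regular simple bipartite graphs $F$ with $n$ vertices on each side have the following property. Every symmetric circuit for $\mathsf{sub}_F$ or for $\mathsf{hom}_F$ has orbit size at least $(n!)^{1/2-\varepsilon}$.*

**(II)** *Every matrix-symmetric polynomial in $X$ has a symmetric circuit of orbit size at most $2n^3(1+\ln n)^{n/2}\sqrt{n!}$.*

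Thus the worst-case orbit size is $(n!)^{1/2\pm o(1)}$. Making the pattern part of the input gives an explicit hard family in VNP, a generating function for quadratic assignment.

**Corollary 3.** *Every circuit for*
$$\sum_{\pi,\sigma\in\mathrm{Sym}_n}\ \prod_{i,j\in[n]}\bigl(1-z_{ij}+z_{ij}\,x_{\pi(i)\sigma(j)}\bigr)$$
*that is symmetric in $X$, with the variables $z_{ij}$ held fixed, has size at least $(n!)^{1/2-o(1)}$.*

Our second theorem removes the torus from the setting of [15].

**Theorem 4.** *Every determinantal representation of $\mathrm{perm}_n$ that respects all simultaneous permutations of the rows and columns has size $2^{\Omega(n)}$.*

Here $g$ and $h$ are arbitrary invertible matrices, so the group need not act by permuting anything in the representation. The construction in [15] shows that the bound is tight up to the constant in the exponent.

Our starting point is the approach of Goldberg and Roth [13] to counting subgraphs modulo $2$. They colour the edges, read off a *fracture* of an expander from each colourful subgraph, and obtain hardness by counting the fractures that can occur. Fractures were introduced in [18, 20], building on the homomorphism basis of [4].

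Theorem 4 uses this approach directly: we extract an edge-colourful part of the permanent to which exactly one fracture contributes.

For Theorem 2, we colour each edge of a monomial by the factor of a product gate that supplies it. This colouring again induces a fracture. If all orbits are well below $\sqrt{n!}$, then linearly many fractured vertices can be told apart by at most $n^{1/2-\Omega(1)}$ labels. The labels on the two halves of such a vertex then carry less information than is needed to glue the halves together again. We turn this loss into a dimension bound. Neither proof uses supports or pebble games.

### Organisation of the Paper

Section 2 introduces fractures and a normal form for symmetric circuits. Section 3 proves Theorem 4. It is the easier of the two arguments, and it shows in a simple setting how a product gate fractures a graph. Section 4 proves Theorem 2 and Corollary 3. Section 5 lists open questions.

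## 2 Preliminaries

Polynomials have complex coefficients. Graphs may have parallel edges unless they are called simple. For a set $B$, we write $\mathrm{Sym}(B)$ and $\mathrm{Alt}(B)$ for the symmetric and alternating groups on $B$, acting trivially elsewhere.

### 2.1 Graphs and Polynomials

Let $\Gamma=\mathrm{Sym}_n\times\mathrm{Sym}_n$ act on the rows and columns of $X$. We write $\operatorname{avg}(p)$ for the average of a polynomial $p$ over $\Gamma$.

A bipartite graph $A$ between the $n$ rows and the $n$ columns corresponds to the monomial $x^A=\prod_{ij\in E(A)}x_{ij}$. We write $A+B$ for the union of the two edge multisets, so that $x^{A+B}=x^Ax^B$. The *degree vector* of $x^A$ lists the degrees in $A$ of all rows and columns.

For a simple graph $F$ of this kind, $\mathsf{sub}_F$ is the sum of the distinct monomials in the $\Gamma$-orbit of $x^F$, and
$$\mathsf{hom}_F=\sum_{\varphi,\psi:[n]\to[n]}\ \prod_{ij\in E(F)}x_{\varphi(i)\psi(j)}.$$

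### 2.2 Fractures and Edge Colourings

**Definition 5** (Fractures [18, 20]). A *fracture* $\rho$ of a graph $Q$ assigns to each vertex $v$ a partition $\rho_v$ of its incident edges. The *fractured graph* $Q\sharp\rho$ has one copy of $v$ for each block of $\rho_v$. That copy is incident to the edges in the block.

Suppose that the edges of $Q$ are coloured with two colours. A vertex is *split* if it is incident to both colours. To *fracture $Q$ at* a set $U$ of split vertices, we partition the edges at each vertex of $U$ by colour and leave all other vertices intact.

### 2.3 Symmetric Circuits and Programs

A circuit is a directed acyclic graph with a single output. Its inputs are variables and constants, and its other gates are sums and products of unbounded fan-in. A *symmetric circuit* is a circuit with an action of $\Gamma$ by automorphisms that extends the action on the variables. Its *orbit size* is the size of the largest $\Gamma$-orbit of gates.

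The definition in [7] only asks that each element of $\Gamma$ extend to an automorphism. It is shown there that such a circuit can be made *rigid* without increasing its size. The extensions are then unique and form an action.

**Definition 6** (Programs). A *program* for $P$ is a finite sequence of polynomials ending in $P$. Each member is a variable, a constant, a linear combination of earlier members, or a product $ab$ of two earlier members. In the last case we call $(a,b)$ a *product step*.

The next lemma uses Newton's identities, in the manner of Le Verrier's method (compare [7, 8]).

**Lemma 7.** *If $P$ has a symmetric circuit of orbit size at most $S$, then $P$ has a program in which the two factors of each product step are fixed by a common subgroup of $\Gamma$ of index at most $S$.*

*Proof.* Process the gates in topological order. Sum gates are linear combinations. Let $g$ be a product gate whose children compute $q_1,\dots,q_r$, listed with multiplicity.

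First compute the powers $q_i^j$ for $j\le r$. All powers of $q_i$ are fixed by the stabiliser of the corresponding child. Next form the power sums $s_j=\sum_iq_i^j$. Finally, starting from $e_0=1$, use
$$k e_k=\sum_{j=1}^k(-1)^{j-1}e_{k-j}s_j$$
to compute $e_r=q_1\cdots q_r$. The stabiliser of $g$ permutes the children of $g$, so it fixes every $s_j$ and every $e_k$. All of these stabilisers have index at most $S$. ∎

## 3 Equivariant Representations of the Permanent

In this section, permutations of $[n]$ act on rows and columns simultaneously. We first prove a lower bound for programs and then apply it to determinantal representations.

### 3.1 A Colourful Test

Let $n$ be large and put $q=2\lfloor n/10\rfloor$. By [16], there is a cubic bipartite multigraph $Q$ on $q$ vertices whose second largest eigenvalue is at most $2\sqrt2$. Hence every set $W$ of at most $q/2$ vertices has at least $(3-2\sqrt2)|W|/2\ge|W|/12$ outgoing edges. Put $E=E(Q)$ and $m=|E|=3q/2$.

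**Observation 8.** *If $A\subseteq E$ and $m/3\le|A|\le2m/3$, then the colouring $(A,E\setminus A)$ splits at least $q/75$ vertices.*

*Proof.* Suppose that $r$ vertices are split. The other vertices fall into two classes according to the colour of their edges. Each colour has at most $q$ edges, so each class has at most $2q/3$ vertices. The smaller class $W$ therefore satisfies $q/3-r\le|W|\le q/2$.

Every edge leaving $W$ ends in a split vertex, and each split vertex receives at most two such edges. Thus $2r\ge(q/3-r)/12$. ∎

Choose disjoint five-element sets $V_v\subseteq[n]$ for $v\in V(Q)$, and let $G=\prod_v\mathrm{Alt}(V_v)$. For each edge $e=vw$ with $v$ on the left, let $Y^e$ be the matrix with fresh variables $y^e_{ij}$ in the positions $V_v\times V_w$ and zeros elsewhere. These variables have *colour* $e$. Let $J$ be the all-ones matrix.

**Definition 9** (Colourful parts). For a polynomial $p(X)$ and $A\subseteq E$, let $p^A$ be the part of $p(J+\sum_eY^e)$ that has degree one in each colour of $A$ and degree zero in all other colours.

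The map $p\mapsto p^A$ is linear and commutes with $G$. We identify $p^A$ with its coefficient function. This function has one argument in $V_v$ for each vertex $v$ and each edge of $A$ at $v$. Multiplying polynomials with disjoint colour sets multiplies their coefficient functions.

For a function $f$ of three arguments in $V_v$, let $\lambda_v(f)$ be the average, over pairwise distinct $i,j,k\in V_v$, of
$$f(i,i,i)-f(i,i,j)-f(i,j,i)-f(j,i,i)+2f(i,j,k).$$
The five terms correspond to the five ways of fracturing $v$, with their Möbius weights. The functional $\lambda_v$ is invariant under $\mathrm{Sym}(V_v)$. Direct substitution shows that it vanishes whenever $f$ is independent of one of its arguments.

Let $\lambda$ be the functional that applies $\lambda_v$ at every vertex of $Q$.

**Lemma 10.** $\lambda(\mathrm{perm}_n^E)=2^q(n-m)!$.

*Proof.* Choose one variable of each colour. Their product has coefficient $(n-m)!$ if they lie in distinct rows and distinct columns, and coefficient $0$ otherwise. The condition says exactly that the three arguments at each vertex are distinct. So only the fracture that turns $Q$ into a matching contributes, with weight $2$ at each vertex. ∎

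**Lemma 11.** *Suppose that $\mathrm{perm}_n$ has a program in which each factor of each product step lies in an $\mathrm{Alt}_n$-invariant space of dimension at most $D$. Then $D\ge3^{q/75}$.*

*Proof.* Assume that $D<3^{q/75}$.

**Claim.** *Let $a$ be a factor of a product step, and let $m/3\le|A|\le2m/3$. Then $\lambda(a^Ac)=0$ for every colourful polynomial $c$ on the colours $E\setminus A$.*

The polynomial $a^A$ is a sum of vectors $a'$, each lying in an irreducible $G$-module of dimension at most $D$. Such a module is a tensor product of irreducible modules of the groups $\mathrm{Alt}(V_v)$. Every nontrivial irreducible module of $\mathrm{Alt}_5$ has dimension at least $3$, so fewer than $q/75$ tensor factors are nontrivial. By Observation 8, there is a split vertex $v$ such that $\mathrm{Alt}(V_v)$ fixes $a'$.

Since $\lambda$ is invariant, we may replace $c$ by its average $c'$ over $\mathrm{Alt}(V_v)$ without changing $\lambda(a'c)$. One of $a'$ and $c'$ has exactly one argument at $v$. By transitivity of $\mathrm{Alt}(V_v)$, it does not depend on that argument. Hence $\lambda(a'c')=0$, which proves the claim.

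We now show by induction along the program that
$$\lambda(p^Ac)=0$$
for every member $p$, every $A$ with $|A|>2m/3$, and every colourful $c$ on $E\setminus A$. For variables and constants we have $p^A=0$. Linear combinations are immediate.

If $p=ab$, then $p^A$ is the sum of $a^{A_1}b^{A_2}$ over all ordered partitions $A=A_1\,\dot\cup\,A_2$, with empty parts allowed. In each term, the larger part has more than $m/3$ edges. If it has more than $2m/3$ edges, we apply the induction hypothesis. Otherwise we apply the claim.

Taking $p=\mathrm{perm}_n$ and $A=E$ contradicts Lemma 10. ∎

### 3.2 From Determinants to Programs

**Theorem 4** (restated). *Every determinantal representation of $\mathrm{perm}_n$ that respects all simultaneous permutations of the rows and columns has size $2^{\Omega(n)}$.*

*Proof.* Let $L$ be such a representation, of size $N$. The permutations $\pi$ for which $L(\pi X)=gL(X)h$ for some invertible $g,h$ form a subgroup. It contains all squares, and hence contains $\mathrm{Alt}_n$.

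Since $\det L(J)=n!\ne0$, we may define $M(X)=L(J)^{-1}L(X)$. Let $\pi\in\mathrm{Alt}_n$. As $\pi J=J$, we have $L(J)=gL(J)h$, and therefore
$$M(\pi X)=h^{-1}M(X)h.$$
Consequently, for each $j$, the entries of $M^j$ span an $\mathrm{Alt}_n$-invariant space of dimension at most $N^2$, and the trace of $M^j$ is invariant.

Compute the entries of $M,M^2,\dots,M^N$ by successive matrix multiplications. Then compute $\mathrm{perm}_n=n!\det M$ from the traces by Newton's identities, which only multiply invariant polynomials. This program satisfies the hypothesis of Lemma 11 with $D=N^2$. Thus $N\ge3^{q/150}$. ∎

## 4 The Orbit Size of Subgraph Counting

We now turn to Theorem 2.

**Outline of Section 4.** Section 4.1 shows that a subgroup of $\mathrm{Sym}_n$ of index well below $\sqrt{n!}$ contains alternating groups on large sets, and that these sets cover a constant fraction of all points. Section 4.2 finds product steps that split almost all rows or almost all columns. Together, these results place the relevant part of every polynomial of small orbit size in one fixed vector space. Section 4.3 bounds the dimension of that space by counting fractured graphs. Section 4.4 proves the upper bound, and Section 4.5 collects the results.

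We may assume that $\varepsilon<1/2$. Fix
$$\delta=\varepsilon/2,\qquad \eta=\delta/6,\qquad d\ge2/\eta^2.$$
Implicit constants may depend on $\varepsilon$ and $d$, and $n$ is sufficiently large. Put
$$s=\bigl\lceil n^{(1+\delta)/2}\bigr\rceil,\qquad t=\Bigl\lfloor\frac{\delta n}{4(d+1)^2s}\Bigr\rfloor,\qquad u=st.$$
Note that $t\le n^{(1-\delta)/2}$, that $u\le n$, and that $u=\Omega(n)$.

**Definition 12** ($\mathcal F$ and $\Pi$). Let $\mathcal F$ be the set of $d$-regular simple bipartite graphs on the rows and columns in which every set of more than $\eta n$ rows has an edge to every set of more than $\eta n$ columns. Let $\Pi$ be the linear map that keeps the monomials $x^F$ with $F\in\mathcal F$ and deletes all others.

The map $\Pi$ commutes with $\Gamma$.

**Lemma 13.** *There are at least $n^{dn}2^{-O(n)}$ labelled $d$-regular simple bipartite graphs on the rows and columns, and almost all of them lie in $\mathcal F$.*

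*Proof.* Give each vertex $d$ half-edges, and choose a uniformly random bijection between the half-edges of the rows and those of the columns. For fixed $d$, the probability that the resulting graph is simple is bounded away from zero [17]. Each simple graph arises from $(d!)^{2n}$ of the $(dn)!$ bijections. This gives the first assertion.

Fix a set of more than $\eta n$ rows and a set of more than $\eta n$ columns. They have no edge between them with probability at most $(1-\eta)^{\eta dn}\le e^{-2n}$. There are at most $4^n$ pairs of sets, and $4^ne^{-2n}\to0$. ∎

### 4.1 Large Permutation Groups

The following lemma builds on a classical argument of Bochert [3]; see also [10, Section 3.3].

**Lemma 14.** *Let $H\le\mathrm{Sym}_n$ have index at most $(n!)^{1/2-\varepsilon}$. Then there are disjoint sets $B$, each satisfying $|B|\ge n^{1/2+\delta}$ and $\mathrm{Alt}(B)\le H$, that together contain at least $\delta n$ points.*

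*Proof.* Call $B$ a *cell* if it is maximal subject to $|B|\ge3$ and $\mathrm{Alt}(B)\le H$. The alternating groups on two intersecting sets of size at least three generate the alternating group on their union. So the cells are disjoint, and $H$ permutes them.

Let $R$ be the set of points in no cell, and put $H_0=H\cap\mathrm{Sym}(R)$. Then $H_0$ contains no $3$-cycle.

**Claim.** $|H_0|\le n^{|R|/2}$.

Let $T\subseteq R$ be a smallest set whose pointwise stabiliser in $H_0$ is trivial. Then $|H_0|\le n^{|T|}$. Suppose that $|T|>|R|/2$. Since $R\setminus T$ is smaller than $T$, some $g\ne1$ in $H_0$ moves only points of $T$. Let $i$ be a point that it moves. By minimality of $T$, some $h\ne1$ in $H_0$ fixes $T\setminus\{i\}$ pointwise, and $h$ must move $i$.

Thus $i$ is the only point moved by both $g$ and $h$. Their commutator is therefore a $3$-cycle. This contradiction proves the claim.

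Suppose that there are $b$ cells. The elements of $H$ that preserve every cell and act evenly on it form a subgroup of index at most $b!\,2^b$. This subgroup equals $H_0\times\prod_B\mathrm{Alt}(B)$. Hence
$$|H|\le n^{|R|/2}\prod_B\bigl(n\cdot|B|!\bigr).$$

A cell of size $k$ contributes a factor of at most $n^{1/k}k$ for each of its points. This is at most $2k$ if $k\ge\log_2n$, and at most $n^{1/3}\log_2n\le n^{1/2}$ otherwise. Let $\ell$ be the number of points in cells of size at least $n^{1/2+\delta}$. We obtain
$$|H|\le2^n\,n^{(1/2+\delta)n}\,n^{\ell/2}.$$
On the other hand,
$$|H|\ge(n!)^{1/2+2\delta}\ge e^{-n}n^{(1/2+2\delta)n}.$$
Therefore $\ell\ge2\delta n-O(n/\log n)\ge\delta n$. ∎

### 4.2 Finding a Large Fracture

**Definition 15** (Frames and $\mathcal W$). A *frame* is a tuple $\mathcal U=(U_1,\dots,U_t)$ of disjoint sets of size $s$, consisting either only of rows or only of columns. Put $U=\bigcup_iU_i$ and $G_{\mathcal U}=\prod_i\mathrm{Alt}(U_i)$. Write $[A]_{\mathcal U}$ for the average of $x^A$ over $G_{\mathcal U}$.

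A pair $(A,B)$ of bipartite graphs *splits* $\mathcal U$ if $A+B$ is $d$-regular and every vertex of $U$ is incident to edges of both $A$ and $B$. Let
$$\mathcal W=\operatorname{span}\bigl\{\operatorname{avg}([A]_{\mathcal U}[B]_{\mathcal U})\ :\ \mathcal U\text{ is a frame and }(A,B)\text{ splits }\mathcal U\bigr\}.$$

The space $\mathcal W$ does not depend on any circuit.

In Section 3 we followed the factor with more edges, as in Hyafil's decomposition [14]. That guarantees only a constant fraction of split vertices. Here we choose the direction by counting vertices whose edges are all present, in the spirit of a tangle [19].

**Lemma 16.** *If $P$ has a symmetric circuit of orbit size at most $(n!)^{1/2-\varepsilon}$, then $\Pi(P)\in\Pi(\mathcal W)$.*

*Proof.* Call a vertex *saturated* in a monomial if its degree is at least $d$. A monomial is *heavy* if it has more than $\eta n$ saturated rows and more than $\eta n$ saturated columns. Otherwise it is *light*. This depends only on the degree vector.

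Write $p=p^++p^-$ for the decomposition of $p$ into heavy and light monomials. This decomposition commutes with $\Gamma$. Multiples of heavy monomials are heavy, so
$$(ab)^+=a^+b+a^-b^++(a^-b^-)^+.$$

Take the program from Lemma 7. Variables and constants are light. By induction, $P^+$ lies in the ideal generated by the polynomials $(a^-b^-)^+$, where $(a,b)$ ranges over the product steps.

Every monomial kept by $\Pi$ is heavy. Decomposing by degree vectors, we find that $\Pi(P)$ is a linear combination of nonzero terms
$$\Pi(a_\alpha b_\beta c).\tag{1}$$
Here $(a,b)$ is a product step, $a_\alpha$ and $b_\beta$ are the parts of $a$ and $b$ with degree vectors $\alpha$ and $\beta$, and $c$ is a monomial. Moreover, $\alpha$ and $\beta$ are light and $\alpha+\beta$ is heavy.

Since $\Pi(P)$ is $\Gamma$-invariant, it suffices to show that $\operatorname{avg}(a_\alpha b_\beta c)\in\mathcal W$ for each such term.

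Fix a term, and let $\gamma$ be the degree vector of $c$. Since (1) is nonzero, some $F\in\mathcal F$ can be written as $A+B+C$, where the three parts have degree vectors $\alpha,\beta,\gamma$. In particular, $\alpha+\beta+\gamma$ equals $d$ at every vertex.

**Claim.** *On at least one side, at most $3\eta n$ vertices are saturated in one of $A$, $B$ and $C$.*

If a row is saturated in one subgraph of $F$ and a column is saturated in an edge-disjoint subgraph, then they are not adjacent. Since $A+B$ is heavy and $F\in\mathcal F$, it follows that $C$ has at most $\eta n$ saturated vertices on each side.

If $A$ and $B$ each have at most $\eta n$ saturated rows, then the claim holds for the rows. Otherwise, say that $A$ has more. Then $A$ has at most $\eta n$ saturated columns because it is light, and $B$ has at most $\eta n$ saturated columns because $F\in\mathcal F$. So the claim holds for the columns.

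By symmetry, assume that the claim holds for the rows. Some subgroup of $\Gamma$ of index at most $(n!)^{1/2-\varepsilon}$ fixes both $a$ and $b$. Its intersection $H$ with the group of row permutations has at most the same index in $\mathrm{Sym}_n$. Apply Lemma 14 to $H$.

The resulting sets contain at least $\delta n-3\eta n=\delta n/2$ rows $i$ for which none of $\alpha_i,\beta_i,\gamma_i$ equals $d$. Among them is a set $I$ of at least $\delta n/(2(d+1)^2)$ rows on which the triple $(\alpha_i,\beta_i,\gamma_i)$ is constant.

Intersect each set from Lemma 14 with $I$, and cut the intersection into pieces of size $s$. There are at most $n^{1/2-\delta}$ sets, so at most $sn^{1/2-\delta}=o(n)$ rows are left over. We obtain at least $t$ pieces, and hence a frame $\mathcal U$ with $U\subseteq I$ and $G_{\mathcal U}\le H$.

The group $G_{\mathcal U}$ preserves $\alpha$, $\beta$ and $\gamma$, so it fixes $a_\alpha$ and $b_\beta$. Let $c'$ be the average of $c$ over $G_{\mathcal U}$. Then
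$$\operatorname{avg}(a_\alpha b_\beta c)=\operatorname{avg}(a_\alpha b_\beta c').$$
One of these three factors has degree strictly between $0$ and $d$ at every vertex of $U$. Call it $p$, and call the product of the other two $p'$.

Both $p$ and $p'$ are $G_{\mathcal U}$-invariant and have a single degree vector. Each is therefore a linear combination of averages $[\,\cdot\,]_{\mathcal U}$ with that degree vector. So $pp'$ is a linear combination of products $[A']_{\mathcal U}[B']_{\mathcal U}$ in which $(A',B')$ splits $\mathcal U$. Hence $\operatorname{avg}(pp')\in\mathcal W$. ∎

### 4.3 Counting Fractured Graphs

**Definition 17** (Diagrams). Let $(A,B)$ split $\mathcal U$. Colour each edge of $A+B$ according to whether it comes from $A$ or from $B$, and fracture the graph at $U$. Give both copies of each vertex of $U_i$ the *label* $i$. The result is the *diagram* of $(A,B)$. Isomorphisms of diagrams must preserve edge colours, labels and the two sides.

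**Lemma 18.** *For a fixed frame, there are at most $2^{O(n)}\,n^{(d-2)n-\delta u/2}$ diagrams up to isomorphism.*

*Proof.* A diagram has $dn$ edges and $2n+u\le3n$ vertices, none of which is isolated. Exactly $2u$ vertices are labelled, and every unlabelled vertex has degree $d$. Since $d\ge3$, at least one of the two copies of each vertex of $U$ is not a leaf.

A diagram can have many isomorphic components, so we count multisets of components with suitable weights. Let $\mathcal T$ be the set of isomorphism types of components of diagrams. For $T\in\mathcal T$, let $e$ be the number of edges, $w$ the number of vertices, $z$ the number of labelled vertices, and $z'$ the number of labelled vertices that are not leaves. Note that $w\le2e$.

**Claim.** *There is an absolute constant $K\ge1$ such that at most $K^e\,n^{e-w+1}\,t^z$ types have given parameters $e,w,z$.*

Specify a spanning tree as a rooted plane tree, in at most $4^w$ ways. This also orders the vertices. Specify how many of the remaining $e-w+1$ edges have their earlier endpoint at each vertex, in at most $2^e$ ways. Specify their other endpoints in at most $(3n)^{e-w+1}$ ways. The sides, the edge colours and the set of labelled vertices contribute at most $2^{1+e+w}$ choices, and the labels contribute $t^z$. This proves the claim.

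Define the weight of $T$ by
$$\omega(T)=(2K)^{-e}\;n^{\,w-e}\;n^{-(z-\delta z')/2}.$$

We first check that $\omega(T)\le1/2$. If $T$ is not a tree, then $w\le e$, so neither exponent of $n$ is positive. If $T$ is a tree, then $w-e=1$ and $T$ has at least two leaves. All leaves are labelled, so $z-\delta z'\ge z-z'\ge2$. Again the total exponent of $n$ is not positive.

Next, $z'\le z$ and $t\le n^{(1-\delta)/2}$ give
$$\omega(T)\le(2K)^{-e}n^{w-e}t^{-z}.$$
For each $e$ there are at most $2e(2e+1)$ choices of $(w,z)$. By the claim,
$$\sum_{T\in\mathcal T}\omega(T)\le n\sum_{e\ge1}2e(2e+1)2^{-e}=O(n).$$

Give a finite multiset of types the product of the weights of its members. The total weight of all such multisets is
$$\prod_{T\in\mathcal T}\frac1{1-\omega(T)}\le\exp\Bigl(2\sum_{T\in\mathcal T}\omega(T)\Bigr)=2^{O(n)}.$$

For the components of one diagram, the parameters $e$, $w$ and $z$ sum to $dn$, $2n+u$ and $2u$, and the parameters $z'$ sum to at least $u$. So each diagram has weight at least
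$$(2K)^{-dn}\,n^{2n+u-dn}\,n^{-u+\delta u/2}=2^{-O(n)}\,n^{-(d-2)n+\delta u/2}.$$
The lemma follows by dividing the total weight by this quantity. ∎

**Lemma 19.** $\dim\mathcal W\le2^{O(n)}\,n^{(d-2)n-\delta u/2}$.

*Proof.* The group $\Gamma$ is transitive on row frames and on column frames. So one frame of each kind suffices to span $\mathcal W$. Fix such a frame $\mathcal U$.

Suppose that $(A,B)$ and $(A',B')$ have isomorphic diagrams. The isomorphism acts on the unlabelled vertices as an element $\sigma\in\Gamma$ that fixes $U$ pointwise. It acts on the $A$-copies and on the $B$-copies of $U$ as elements $\tau$ and $\tau'$ of $\prod_i\mathrm{Sym}(U_i)$. Thus $A'=\sigma\tau A$ and $B'=\sigma\tau'B$.

Since $\sigma$ commutes with $G_{\mathcal U}$, we have
$$\operatorname{avg}([A']_{\mathcal U}[B']_{\mathcal U})=\operatorname{avg}([\tau A]_{\mathcal U}[\tau'B]_{\mathcal U}).$$
The right-hand side depends on $\tau$ and $\tau'$ only through their signs on the sets $U_i$. Each diagram therefore accounts for at most $4^t=2^{O(n)}$ generators of $\mathcal W$. Now apply Lemma 18. ∎

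### 4.4 The Upper Bound

Put $S_0=2(1+\ln n)^{n/2}\sqrt{n!}$.

**Lemma 20.** *Every finite-dimensional complex $\mathrm{Sym}_n$-module is spanned by vectors whose orbits have size at most $S_0$.*

*Proof.* It suffices to find one nonzero such vector in each irreducible module. Consider the Specht module of a Young diagram with $n$ boxes. It contains a nonzero vector fixed by the row group $R$, and a nonzero vector on which the column group $C$ acts by the sign [21, Chapter 2]. We have
$$|R|\,|C|=\prod_{(i,j)}ij,$$
where the product is over the boxes.

Every box satisfies $ij\le n$. For $1\le y\le n$, at most $y(1+\ln n)$ pairs of positive integers have product at most $y$. So the $k$-th smallest of the numbers $ij$ is at least $k/(1+\ln n)$. Hence
$$|R|\,|C|\ge n!/(1+\ln n)^n.$$
One of the two vectors therefore has a stabiliser of order at least $\frac12\sqrt{n!}\,(1+\ln n)^{-n/2}$. ∎

The circuit in the next lemma multiplies by one variable at a time. After each multiplication, it changes to a spanning set with small orbits.

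**Lemma 21.** *Every matrix-symmetric polynomial $P$ has a symmetric circuit of orbit size at most $n^3S_0$.*

*Proof.* For nonzero $\alpha\in\mathbb N^n$, let $p_\alpha=\sum_j\prod_ix_{ij}^{\alpha_i}$. These power sums generate the algebra of polynomials that are invariant under column permutations [22, Chapter II].

Let $\mathcal B_{k,j}$ be the degree-$k$ part of the algebra generated by the power sums and the variables of column $j$. Put $\mathcal B_k=\sum_j\mathcal B_{k,j}$. Then $\mathcal B_k$ is $\Gamma$-invariant and $P\in\sum_{k\le\deg P}\mathcal B_k$.

Each $\mathcal B_{k,j}$ is a module for the row permutations, and it is fixed pointwise by the column permutations that fix $j$. By Lemma 20, $\mathcal B_k$ has a finite $\Gamma$-invariant spanning set $\mathcal G_k$ whose orbits have size at most $nS_0$. Take $\mathcal G_0=\{1\}$.

Every element of $\mathcal B_{k+1}$ is a linear combination of products $r\,x_{ij}$ with $r\in\mathcal G_k$. To see this, consider a product of generators in $\mathcal B_{k+1,j}$. If it has a factor $x_{ij}$, remove that factor. Otherwise it is a product of power sums. Expand one of them as a sum over the columns, and remove a variable from each summand.

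We build the circuit by degree. Given gates for $\mathcal G_k$, add a product gate for every pair $(r,x_{ij})$ with $r\in\mathcal G_k$. These gates have orbits of size at most $n^3S_0$.

Choose a representative $r'$ of each orbit in $\mathcal G_{k+1}$, and express it as a linear combination of these products. Averaging over the stabiliser of $r'$ makes the coefficient vector invariant under that stabiliser. We can then transport it consistently to the whole orbit of $r'$.

Implement these linear combinations with one sum gate for each element of $\mathcal G_{k+1}$. For the scalar multiples, use one shared gate for each required pair of a constant and a product gate. Such a gate has the same orbit size as its product gate.

Finally, write $P$ as a linear combination of the sets $\mathcal G_k$. By averaging, the coefficients can be taken to be $\Gamma$-invariant. Add the corresponding output gate and delete all gates that do not lead to it. ∎

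### 4.5 The Tight Bound

We can now prove the main theorem.

*Proof of Theorem 2.* Part (II) is Lemma 21.

For part (I), call $F\in\mathcal F$ *easy* if $\mathsf{sub}_F$ or $\mathsf{hom}_F$ has a symmetric circuit of orbit size at most $(n!)^{1/2-\varepsilon}$.

We have $\Pi(\mathsf{sub}_F)=\mathsf{sub}_F$. A term of $\mathsf{hom}_F$ that survives $\Pi$ uses every row and every column, so it comes from a pair of bijections. Hence $\Pi(\mathsf{hom}_F)$ is a positive multiple of $\mathsf{sub}_F$. By Lemma 16, $\mathsf{sub}_F\in\Pi(\mathcal W)$ for every easy $F$.

The polynomials $\mathsf{sub}_F$ belonging to distinct $\Gamma$-orbits have disjoint sets of monomials, so they are linearly independent. By Lemma 19, the number of labelled easy graphs is therefore at most
$$(n!)^2\dim\mathcal W\le2^{O(n)}\,n^{dn-\delta u/2}.$$
Since $u=\Omega(n)$, Lemma 13 shows that these form a fraction $n^{-\Omega(n)}$ of all $d$-regular simple bipartite graphs. By the same lemma, the graphs outside $\mathcal F$ form a fraction $o(1)$. ∎

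*Proof of Corollary 3.* Fix $\varepsilon>0$. For large $n$, take a graph $F$ as in Theorem 2(I), and substitute its biadjacency matrix for $(z_{ij})$. This gives a symmetric circuit for a positive multiple of $\mathsf{sub}_F$. Rescaling the output does not change the orbit size. So the original circuit has at least $(n!)^{1/2-\varepsilon}$ gates. ∎

## 5 Conclusion and Open Questions

We have determined the largest orbit size that a matrix-symmetric polynomial can require: it is $(n!)^{1/2\pm o(1)}$. Sparse subgraph and homomorphism polynomials already approach this value, so they have no symmetric analogue of Ryser's formula. We have also shown that simultaneous permutations alone force determinantal representations of the permanent to have exponential size.

Several questions remain.

1. The dimension argument covers almost all patterns but does not name one. Does every bounded-degree pattern of linear treewidth require orbit size $n^{\Omega(n)}$?
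2. Theorem 2(II) bounds orbits and not the number of gates. Improving the exponent in Corollary 3 would need an argument about size itself.
3. Our lower bounds concern formal polynomials in characteristic zero. We do not know whether they hold in positive characteristic, or for circuits that only have to be correct on unweighted graphs.
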